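\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cG}{{\cal G}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\begin{document}

\title{Restoration of the Fluctuation Dissipation Theorem under Decimation of Nonreciprocal Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaussian Langevin dynamics without detailed balance is studied on an arbitrary network, with correlated noise and with nonreciprocal couplings that circulate on short loops. The violation of the fluctuation-dissipation theorem at low frequency $\omega$ is shown to be at most of order $\sqrt{\ln(1/\omega)}$, and that of static reciprocity at most of order one, whatever the size and shape of the network. The theorem is therefore restored at large scales if the spectral dimension is below two. Both orders and the dimension two are optimal.
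\end{abstract}
\maketitle

Linear Langevin equations underlie the theories of critical dynamics and of interface growth, and on hierarchical lattices they can be renormalized exactly by decimation \cite{GMTB1}. Giacometti, Maritan, Toigo and Banavar \cite{GMTB2} asked whether the correlated noise generated in this way conflicts with the fluctuation-dissipation theorem (FDT). They found that a translationally invariant model with symmetric drift matrix $A$ and noise matrix $D$ is in equilibrium with the Hamiltonian matrix $D^{-1}A$, and that on a chain its correlations decay at the same rate as those of $A$. Their argument needs $D^{-1}A$ to be symmetric, which is the condition of detailed balance. This generally fails on an inhomogeneous lattice, or when the couplings are nonreciprocal.

Whether such a failure survives coarse-graining is a question of current interest \cite{LJ}. The FDT violation has been related to the dissipated heat \cite{HS} and bounded through the entropy production \cite{Gu}, and the scaling of the latter under blocking has been studied in particular networks \cite{YZT,CSP}. For the Hall effect in composites there are sharp weak-field bounds on the effective coefficients \cite{KM}. For the class of networks considered here, the closest general result known to us is Mathieu's sector estimate \cite{Mathieu}, which bounds the nonreciprocal part of the response by a constant times the response itself. In this note we replace it by bounds that do not grow with the response. Neither self-similarity nor weak nonreciprocity is assumed.

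Let the field $\varphi_x$ live on a finite set $E$ of sites and obey
\begin{equation}\label{langevin}
\partial_t\varphi=-A\varphi+\eta,\qquad
\langle\eta_x(t)\eta_y(t')\rangle=2D_{xy}\,\delta(t-t'),
\end{equation}
with centered Gaussian noise and
\begin{equation}
(Af)_x=(Lf)_x+m_xf_x,\qquad (Lf)_x=\sum_yJ_{xy}(f_x-f_y).
\end{equation}
Here $J_{xy}\ge0$, $J_{xx}=0$ and $m_x\ge0$, and the unit of time is such that $\sum_yJ_{xy}\le1$ and $m_x\le1$. We write
\begin{equation}
\cE(f)=\tfrac12\sum_{x,y}J_{xy}|f_x-f_y|^2+\sum_xm_x|f_x|^2
\end{equation}
and make two assumptions.
\begin{description}
\item{(a)} The nonreciprocal part of the couplings circulates on short loops:
\begin{equation}\label{loops}
N\equiv J-J^\top=\sum_\gamma w_\gamma(\Pi_\gamma-\Pi_\gamma^\top),\qquad
w_\gamma\ge0,\qquad \sum_{\gamma\ni x}w_\gamma\le1 .
\end{equation}
Each $\gamma=(x_1,\dots,x_{|\gamma|})$ is an oriented self-avoiding loop of at most $\ell$ sites, and $\Pi_\gamma$ is the adjacency matrix of its oriented bonds. On these bonds $J_{xy},J_{yx}\ge\kappa$, where $0<\kappa\le1$. All other bonds may be arbitrarily weak.
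\item{(b)} The noise has a uniform temperature $T>0$ after local averaging: for some $b$ and all complex $f$,
\begin{equation}\label{noise}
|f^\dagger(D-T)f|\le bT\Big[\cE(f)+\sum_{x,y}J_{xy}\big||f_x|^2-|f_y|^2\big|\Big].
\end{equation}
\end{description}
With $T_x=\sum_yD_{xy}$ one has $f^\dagger Df=\sum_xT_x|f_x|^2-\frac12\sum D_{xy}|f_x-f_y|^2$. Hence (b) holds if $T_x-T=\sum_y\beta_{xy}$ with $\beta$ antisymmetric, and if $|\beta_{xy}|$ and $|D_{xy}|$ are at most a fixed multiple of $TJ_{xy}$ for $x\ne y$. The noise of Ref.~\cite{GMTB2}, with on-site and nearest-neighbour strengths $D_0$ and $D_1$, is the case $\beta=0$, $T=D_0+2D_1$. This combination is left invariant by the zero-frequency recursions given there.

By (a), $J$ has equal row and column sums, so $\sum_x(Lf)_x=0$, and $\cE$ is the quadratic form of $A^s=(A+A^\top)/2$. Also $J_{xy}\ge\kappa J_{yx}$ for all pairs. Both assumptions are unchanged under $J\to J^\top$. We take $A^s$ positive definite and call $1/\tau$ its lowest eigenvalue. Throughout, $c$ denotes a constant that depends only on $\kappa$, $\ell$ and $b$ and may change from line to line, and $\|\cdot\|_p$ is the $\ell^p$ norm.

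The response is $R(t)=e^{-tA}$, with transform $\chi(\omega)=(A-i\omega)^{-1}$ and static value $G=A^{-1}$. The stationary correlation $C(t)=\langle\varphi(t)\varphi(0)^\top\rangle$ has the transform $S(\omega)=2\chi D\chi^\dagger$. The FDT is the vanishing of the Hermitian matrix
\begin{equation}\label{Delta}
\Delta(\omega)\equiv\omega S+iT(\chi-\chi^\dagger)=\chi\,[\,2\omega(D-T)+iTN\,]\,\chi^\dagger .
\end{equation}
Decimation onto any set $E_s$ of surviving sites leaves these functions unchanged on $E_s$. It produces the drift kernel $A'(\omega)=(\chi_{ss})^{-1}$ and the noise kernel $D'(\omega)=\frac12A'S_{ss}A'^\dagger$, where $ss$ denotes restriction to $E_s$. Consequently
\begin{equation}\label{second}
2\omega D'-iT(A'-A'^\dagger)=A'\Delta_{ss}A'^\dagger .
\end{equation}
For $N=0$ and $D=T$ this is the familiar FDT of the second kind \cite{Kubo}: the off-diagonal noise is matched by off-diagonal friction.

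We will prove the following statements, in which $\Lambda=\ln(2+1/|\omega|)$.
\begin{description}
\item{1)} For all sites $x,y$, and for all $x,y\in E_s$ after any decimation,
\begin{equation}\label{static}
|G_{xy}-G_{yx}|\le c,\qquad
|A'_{xy}(0)-A'_{yx}(0)|\le c\,A'_{xx}(0)A'_{yy}(0).
\end{equation}
\item{2)} For all $\omega\ne0$ and all $x,y$,
\begin{equation}\label{main}
|\Delta_{xy}(\omega)|\le cT\sqrt\Lambda .
\end{equation}
\item{3)} For all $t\ge0$ and all $x,y$,
\begin{equation}\label{time}
\Big|C_{xy}(t)-T\int_t^\infty R_{xy}(t')\,dt'\Big|\le cT\ln^{3/2}(2+\tau).
\end{equation}
\item{4)} Suppose that the symmetrized network has spectral dimension $d_s<2$ at $x$, in the sense that $\cG(s)\equiv[(A^s+s)^{-1}]_{xx}$ lies between $c_1s^{d_s/2-1}$ and $c_2s^{d_s/2-1}$ for $s_0\le s\le1$. Then, for $s_0/\epsilon\le\omega\le\epsilon$,
\begin{equation}\label{Teff}
T_{\rm eff}(\omega)\equiv\frac{\omega S_{xx}}{2\,\im\chi_{xx}}
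=T\big[1+O(\omega^{1-d_s/2}\sqrt\Lambda)\big].
\end{equation}
The number $\epsilon>0$ and the implied constant depend only on $\kappa,\ell,b,c_1,c_2,d_s$.
\end{description}
By 1), the renormalized asymmetry is quadratic in the renormalized couplings, so it becomes negligible whenever these flow to zero. By 2), the $xy$ entry of (\ref{second}) is at most $cT\sqrt\Lambda\sum_z|A'_{xz}|\sum_z|A'_{yz}|$ in modulus, which is again quadratic. At $t=0$, statement 3) says that the steady-state covariance equals $TG$ up to a power of $\ln\tau$, whereas in the setting of 4) with $s_0\sim1/\tau$ the variance itself grows as a power of $\tau$. This extends the equivalence found in Ref.~\cite{GMTB2} to systems that are not in equilibrium with any Hamiltonian.

Let us begin with the geometric inequality on which everything rests. Two real functions $u,v$ place the sites at the points $F_x=(u_x,v_x)$ of a plane. Let $[x,y,z]=(F_y-F_x)\wedge(F_z-F_x)$ be twice the signed area of a triangle. We claim that for every doubly stochastic matrix $P$,
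\begin{equation}\label{area}
\sum_o\sum_{x,y,z}P_{ox}P_{oy}P_{oz}\,\big|[x,y,z]\big|\le9\,\|u-Pu\|_1\,\|v-Pv\|_1 .
\end{equation}
We use one result from the literature, due to Guerra, Rai\c t\u a and Schrecker \cite{GRS} and, with the sharp constant, to De Philippis and Pigati \cite{DP}. If $X,Y$ are smooth compactly supported vector fields in the plane with $X_1\ge0$, $Y_2\ge0$ and $X\wedge Y\ge0$, then
\begin{equation}\label{DP}
\int X\wedge Y\le\frac14\int|{\rm div}X|\int|{\rm div}Y| .
\end{equation}
This is a form of compensated integrability \cite{Serre1}. The idea of extracting wedge products from the vertices of a tensor carried by a graph comes from Serre's work on hard spheres \cite{Serre2}. A qualitative relative of (\ref{area}) is the rank-one property of energy measures on fractals \cite{Kusuoka,Hino}.

To prove (\ref{area}), put $p_o=(PF)_o$ and $e_{ox}=F_x-p_o$, so that $\sum_xP_{ox}e_{ox}=0$. Let $k\ge0$ be a smooth radial function of unit integral, supported in a small disc. For $\xi$ in the plane define
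\begin{align}
\mu_{ox}(\xi)&=P_{ox}\int_0^1(1-t)\,k(\xi-p_o-te_{ox})\,dt,\qquad
M=\sum_{o,x}\mu_{ox}\,e_{ox}e_{ox}^\top,\nonumber\\
\sigma(\xi)&=-\sum_oe_{oo}\int_0^1k(\xi-p_o-te_{oo})\,dt .
\end{align}
The matrix $M$ is positive semidefinite, and $\int|\sigma_1|\le\|u-Pu\|_1$, $\int|\sigma_2|\le\|v-Pv\|_1$. Taylor's formula about $p_o$, whose linear term cancels, together with $\sum_oP_{ox}=1$ gives
\begin{equation}
\sum_{i,j}\partial_i\partial_jM_{ij}=\sum_o[k(\xi-F_o)-k(\xi-p_o)]={\rm div}\,\sigma .
\end{equation}
The field $\sum_j\partial_jM_{ij}-\sigma_i$ is thus divergence free and compactly supported. It equals $(-\partial_2\psi,\partial_1\psi)$ for a smooth compactly supported $\psi$. The fields $X=(M_{11},M_{12}+\psi)$ and $Y=(M_{12}-\psi,M_{22})$ have divergences $\sigma_1$ and $\sigma_2$, and $X\wedge Y=\det M+\psi^2$. By (\ref{DP}),
\begin{equation}\label{detM}
\int\det M\le\tfrac14\|u-Pu\|_1\|v-Pv\|_1 .
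\end{equation}
The determinant of a sum of nonnegative rank-one matrices is a sum of nonnegative terms, one for each pair. Keeping only the pairs with a common $o$, we have $\det M\ge\frac12\sum_{o,x,y}\mu_{ox}\mu_{oy}(e_{ox}\wedge e_{oy})^2$. Suppose $e=e_{ox}$ and $e'=e_{oy}$ are not collinear and make an angle $\vartheta\in(0,\pi)$. As the support of $k$ shrinks,
\begin{equation}
\int\mu_{ox}\mu_{oy}=P_{ox}P_{oy}\int_0^1\!\!\int_0^1(1-t)(1-t')\,(k*k)(te-t'e')\,dt\,dt'
\;\longrightarrow\;P_{ox}P_{oy}\frac{\pi-\vartheta}{2\pi|e\wedge e'|},
\end{equation}
because the cone spanned by $e$ and $-e'$ has opening $\pi-\vartheta$. Let $\langle\cdot\rangle_o$ be the average over independent $e,e'$ drawn with the weights $P_{ox}$. Then (\ref{detM}) becomes
\begin{equation}\label{angle}
\sum_o\big\langle(1-\vartheta/\pi)\,|e\wedge e'|\big\rangle_o\le\|u-Pu\|_1\|v-Pv\|_1 .
\end{equation}

It remains to remove the angular factor. This factor is the probability that $\hat n\cdot e$ and $\hat n\cdot e'$ have the same sign for a random direction $\hat n$. Fix an $o$ whose $e_{ox}$ do not all vanish under $\langle\cdot\rangle_o$, and a generic $\hat n$, and let $1_\pm$ indicate the sign of $\hat n\cdot e$. Since $e$ has zero mean, $q\equiv\langle e1_+\rangle_o=-\langle e1_-\rangle_o$, and $\hat n\cdot q>0$. In the planar identity
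\begin{equation}
(\hat n\cdot q)\,e\wedge e'=(\hat n\cdot e')\,e\wedge q+(\hat n\cdot e)\,q\wedge e'
\end{equation}
take absolute values and average over $e$ of sign $+$ and $e'$ of sign $-$. After dividing by $\hat n\cdot q$,
\begin{equation}
\langle|e\wedge e'|1_{+-}\rangle_o\le\langle|e\wedge q|1_+\rangle_o+\langle|q\wedge e|1_-\rangle_o
\le\langle|e\wedge e'|(1_{++}+1_{--})\rangle_o .
\end{equation}
Averaging over $\hat n$ gives $\langle|e\wedge e'|\rangle_o\le3\langle(1-\vartheta/\pi)|e\wedge e'|\rangle_o$. Finally $[x,y,z]=e_{ox}\wedge e_{oy}+e_{oy}\wedge e_{oz}+e_{oz}\wedge e_{ox}$, so (\ref{area}) follows from (\ref{angle}).

We now apply this to the network. By (\ref{loops}), $u^\top Nv=\sum_\gamma w_\gamma\sum_{(x,y)\in\gamma}F_x\wedge F_y$ is a sum of areas of polygons. Cutting each polygon into triangles,
\begin{equation}
|u^\top Nv|\le\cA(u,v)\equiv\sum_\gamma w_\gamma\sum_{j=2}^{|\gamma|-1}\big|[x_1,x_j,x_{j+1}]\big| .
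\end{equation}
The matrix $1-L/2$ is doubly stochastic, and so is $P=(1-L/2)^\ell$. A telescopic sum gives $\|u-Pu\|_1\le\frac\ell2\|Lu\|_1$, and $P_{ox}\ge(\kappa/2)^\ell$ whenever $o$ and $x$ lie on a common loop. We take $o=x_1$ in (\ref{area}) and recall that the loops through a site have total weight at most one. This yields
\begin{equation}\label{key}
|u^\top Nv|\le\cA(u,v)\le\tfrac94\ell^2(2/\kappa)^{3\ell}\,\|Lu\|_1\|Lv\|_1 .
\end{equation}
The right side involves only the currents injected into the network, and not its resistance.

Statement 1) follows at once. One has $G_{xy}-G_{yx}=u^\top Nv$ with $u=G\delta_x$ and $v=G\delta_y$. Since $u\ge0$ and $Lu=\delta_x-mu$ has zero sum, $\|Lu\|_1\le2$, and likewise for $v$. For the decimated couplings, let $u^x\ge0$ equal $\delta_x$ on $E_s$ and solve $Au^x=0$ elsewhere. Then $A'_{xy}(0)=(u^x)^\top Au^y$, so that $A'_{xy}(0)-A'_{yx}(0)=-(u^x)^\top Nu^y$. The function $Lu^x$ has zero sum and is nonpositive away from $x$. Thus $\|Lu^x\|_1=2(Lu^x)_x\le2A'_{xx}(0)$, and (\ref{key}) applies.

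We next prove statement 2). Take $h$ with $\|h\|_1\le1$ and put $f=\chi^\dagger h$. From (\ref{Delta}),
\begin{equation}\label{split}
h^\dagger\Delta h=2\omega f^\dagger(D-T)f-2T(\re f)^\top N\,\im f .
\end{equation}
By polarization it suffices to bound both terms by $cT\sqrt\Lambda$. Because the assumptions are invariant under $J\to J^\top$, we may write the equation for $f$ as
\begin{equation}\label{feq}
(L+m+i\omega)f=h .
\end{equation}
The difficulty is that $\omega\|f\|_1$ need not be bounded on a general network, so (\ref{key}) cannot be applied to $f$ itself. We identify complex numbers with vectors in the plane and proceed in six steps.

\emph{(i) Energy bounds.} For any $q_{xy}\ge0$, assumption (a) gives
\begin{equation}\label{loopsum}
\sum_\gamma w_\gamma\sum_{(x,y)\in\gamma}q_{xy}\le\kappa^{-1}\sum_{x,y}J_{xy}q_{xy}.
\end{equation}
The term of a loop in $f^\dagger Ng$ is unchanged if constants are subtracted from $f$ and $g$. The Schwarz inequality and (\ref{loopsum}) therefore give the sector estimate \cite{Mathieu}
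\begin{equation}\label{sector}
|f^\dagger Ng|+|f^\dagger Ag|\le c\sqrt{\cE(f)\cE(g)} .
\end{equation}
Multiplying (\ref{feq}) by $f^\dagger$, we find $\cE(f)\le\|f\|_2$ and $|\omega|\|f\|_2^2\le\|f\|_2+c\,\cE(f)$. Hence
\begin{equation}\label{l2}
\|f\|_2\le c/|\omega|,\qquad|\omega|\,\cE(f)\le c .
\end{equation}

\emph{(ii) Convexity.} For a function $\Phi$ let $B^\Phi_{xy}=\Phi(f_y)-\Phi(f_x)-\Phi'(f_x)(f_y-f_x)$. Then
\begin{equation}\label{chain}
(L\Phi(f))_x=\Phi'(f_x)(Lf)_x-\sum_yJ_{xy}B^\Phi_{xy},
\end{equation}
and the left side sums to zero over $x$. For a real function $u$ in place of $f$ and a convex $\Phi$, this gives $\sum J_{xy}B^\Phi_{xy}\le\max_x|\Phi'(u_x)|\,\|Lu\|_1$, with every term on the left nonnegative. The choice $\Phi(t)=|t-u_x|$, with $\Phi'(u_x)=0$, shows that at every site
\begin{equation}\label{grad}
\sum_yJ_{xy}|u_x-u_y|\le\|Lu\|_1 .
\end{equation}
Now take $\Phi(z)=\sqrt{1+|z|^2}$. Put $\rho_x=\Phi(f_x)$ and $\nu_x=f_x/\rho_x$, and let $n_x=(1,f_x)/\rho_x$, a unit vector in three dimensions. Direct calculation gives
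\begin{equation}\label{B}
B_{xy}\equiv B^\Phi_{xy}=\rho_y-\rho_x-\nu_x\cdot(f_y-f_x)=\tfrac12\rho_y|n_x-n_y|^2 .
\end{equation}
Since $\nu_x\cdot(if_x)=0$, the frequency drops out of (\ref{chain}), and we obtain
\begin{equation}\label{kato}
\sum_{x,y}J_{xy}B_{xy}+\sum_xm_x\frac{|f_x|^2}{\rho_x}\le1,\qquad\|L\rho\|_1\le2 .
\end{equation}
Next apply the real inequality to $u=\rho$ and the function $t\ln t$. Its second derivative is at least $1/(\rho_x+\rho_y)$ between $\rho_x$ and $\rho_y$, and by (\ref{l2}) its first derivative at each $\rho_x$ is at most $c\Lambda$. Using also (\ref{kato}) and $J_{xy}\ge\kappa J_{yx}$,
\begin{equation}\label{two}
\sum_{x,y}J_{xy}(\rho_x+\rho_y)|n_x-n_y|^2\le c,\qquad
\sum_{x,y}J_{xy}\frac{(\rho_x-\rho_y)^2}{\rho_x+\rho_y}\le c\Lambda .
\end{equation}
For a loop let $r_\gamma=\rho_{x_1}$, and let $a_\gamma$ and $d_\gamma$ be the sums of $|n_x-n_y|$ and $|\rho_x-\rho_y|$ over its bonds. By (\ref{grad}), $d_\gamma\le2\ell/\kappa$. As $\rho\ge1$, all values of $\rho$ on the loop are comparable to $r_\gamma$. Then (\ref{loopsum}) and (\ref{two}) give
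\begin{equation}\label{twoloops}
\sum_\gamma w_\gamma r_\gamma a_\gamma^2\le c,\qquad\sum_\gamma w_\gamma d_\gamma^2/r_\gamma\le c\Lambda .
\end{equation}

\emph{(iii) The frequency term.} We show that
\begin{equation}\label{Q}
Q\equiv|\omega|\sum_x|f_x|^2/\rho_x\le c\sqrt\Lambda .
\end{equation}
The calculation resembles that of the sector of analyticity of a Markov semigroup in $L^p$ \cite{LP}. Multiply (\ref{feq}) by $\bar f_x/\rho_x$, sum over $x$ and take the imaginary part. This gives $Q\le1+|\sum J_{xy}\rho_ys_{xy}|$, where $s_{xy}=\nu_x\wedge\nu_y$ is antisymmetric and $|s_{xy}|\le|n_x-n_y|$. By (\ref{loops}),
\begin{equation}
\sum_{x,y}J_{xy}\rho_ys_{xy}=\tfrac12\sum_{x,y}J_{xy}(\rho_y-\rho_x)s_{xy}
+\tfrac12\sum_\gamma w_\gamma\sum_{(x,y)\in\gamma}(\rho_x+\rho_y)s_{xy}.
\end{equation}
The first sum is at most $c\sqrt\Lambda$ in modulus, by (\ref{two}) and the Schwarz inequality. In the second, replacing $\rho_x+\rho_y$ by $2r_\gamma$ costs at most $2d_\gamma a_\gamma$ per loop. The remaining factor $\sum_{(x,y)\in\gamma}s_{xy}$ is twice the area of a polygon of perimeter at most $a_\gamma$, so its modulus is at most $a_\gamma^2$. Now (\ref{twoloops}) and the Schwarz inequality give (\ref{Q}).

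\emph{(iv) Truncation.} Fix a smooth map $\Psi$ of the plane with $\Psi(z)=0$ for $|z|\le1$ and $\Psi(z)=z$ for $|z|\ge2$, and put $g=\Psi(f)$. The second derivatives of $\Psi$ have compact support, while the Hessian of $\sqrt{1+|z|^2}$ is everywhere positive definite. Taylor's formula then gives $|B^\Psi_{xy}|\le cB_{xy}$. By (\ref{feq}), also $|\Psi'(f_x)(Lf)_x|\le c\,[\,|h_x|+(m_x+|\omega|)|f_x|^2/\rho_x\,]$. From (\ref{chain}), (\ref{kato}) and (\ref{Q}) we conclude that
\begin{equation}\label{Lg}
\|Lg\|_1\le c\sqrt\Lambda .
\end{equation}

\emph{(v) The area.} Consider first the loops that contain a site with $|f_x|<2$. On such a loop $\rho\le c$, so $|f_x-f_y|\le c|n_x-n_y|$ and its triangles have total area at most $ca_\gamma^2$. By (\ref{twoloops}) these loops contribute at most $c$ to $\cA(\re f,\im f)$.

On every other loop $f=g$ and $|\nu_x|\ge2/\sqrt5$. Take one of its triangles $(x,y,z)$, with $x=x_1$, and put $e=f_y-f_x$ and $e'=f_z-f_x$. By (\ref{grad}) and (\ref{Lg}), $|e|$ and $|e'|$ are at most $c\sqrt\Lambda$. By (\ref{B}),
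\begin{equation}
(\nu_x\cdot e)\,e'-(\nu_x\cdot e')\,e=\big[(\rho_y-\rho_x)e'-(\rho_z-\rho_x)e\big]-B_{xy}e'+B_{xz}e .
\end{equation}
The left side has length $|\nu_x|\,|e\wedge e'|$. The two components of the square bracket are the quantities $[x,y,z]$ formed with the pairs $(\rho,\re g)$ and $(\rho,\im g)$. Moreover $B_{xy},B_{xz}\le cr_\gamma a_\gamma^2$. Summing over all triangles and using (\ref{key}), (\ref{kato}), (\ref{twoloops}) and (\ref{Lg}), we find
\begin{equation}
\cA(\re f,\im f)\le c\,\big[\cA(\rho,\re g)+\cA(\rho,\im g)+\sqrt\Lambda\,\big]\le c\sqrt\Lambda .
\end{equation}
This bounds the second term of (\ref{split}).

\emph{(vi) The noise.} In (\ref{noise}), $|f_x|^2-|f_y|^2=\rho_x^2-\rho_y^2$. The bonds with $|f|\le1$ at both ends contribute at most $c\sum_x|f_x|^2/\rho_x$. Assign each other bond to the end with the larger $\rho$. By $J_{xy}\ge\kappa J_{yx}$ and (\ref{grad}), these bonds contribute at most
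\begin{equation}
c\sum_{x:\,|f_x|>1}\rho_x\sum_yJ_{xy}|\rho_x-\rho_y|\le c\sum_x|f_x|^2/\rho_x .
\end{equation}
With (\ref{l2}) and (\ref{Q}) we get $|\omega f^\dagger(D-T)f|\le cT(1+Q)\le cT\sqrt\Lambda$. This completes the proof of (\ref{main}).

To obtain statement 3), let $Z(t)=C(t)-Te^{-tA}G$ for $t>0$, and $Z(-t)=Z(t)^\top$. Since $\chi-G=i\omega\chi G$, its transform is
\begin{equation}
\hat Z(\omega)=S-T(\chi G+G^\top\chi^\dagger)=\frac{\Delta(\omega)-\Delta(0)}{\omega}.
\end{equation}
In operator norm, $\chi$ and $G$ are at most $\tau$, and $D$ is at most $cT$ by (\ref{noise}). The range $|\omega|<(2+\tau)^{-2}$ therefore contributes at most $cT$ to the inverse transform. By 1) and 2), the range $(2+\tau)^{-2}<|\omega|<1$ contributes at most $cT\ln^{3/2}(2+\tau)$. For $|\omega|>1$, Eqs.~(\ref{Delta}) and (\ref{l2}) give $|\Delta_{xy}(\omega)|\le cT/|\omega|$, while $\Delta_{xy}(0)=iT(G_{xy}-G_{yx})$ multiplies a sine integral that is bounded uniformly in $t$. This proves (\ref{time}) for $t>0$, and by continuity for $t=0$.

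For statement 4), take $h=\delta_x$ and put $W=\omega\|f\|_2^2$. By step (vi) and (\ref{main}), both $\omega S_{xx}$ and $2T\,\im\chi_{xx}$ equal $2TW+O(T\sqrt\Lambda)$, so we only need a lower bound on $W$. Equations (\ref{feq}) and (\ref{sector}) give $\cE(f)+W\le c|f_x|$, and the Schwarz inequality gives $|f_x|^2\le\cG(\omega)[\cE(f)+W]$. Hence $\cE(f)\le c\,\cG(\omega)$. Now multiply (\ref{feq}) by $\phi=(A^s+\epsilon\omega)^{-1}\delta_x$, for which $\cE(\phi)+\epsilon\omega\|\phi\|_2^2=\phi_x=\cG(\epsilon\omega)$. Using (\ref{sector}) once more,
\begin{equation}
\sqrt{\cG(\epsilon\omega)}\le c\sqrt{\cG(\omega)}+\sqrt{W/\epsilon}.
\end{equation}
Because $d_s<2$, a small fixed $\epsilon$ makes the first term on the right at most half of the left side. Then $W\ge\frac14\epsilon\,\cG(\epsilon\omega)$, which is of order $\omega^{d_s/2-1}$. For $\epsilon$ small this dominates $\sqrt\Lambda$, and (\ref{Teff}) follows.

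Three solvable examples show that 1), 2) and 4) cannot be improved. In all of them $D=T$, and $\asymp$ means equality up to bounded positive factors.

The first is the Sierpi\'nski gasket, with couplings $\frac14+w$ in one direction around each elementary triangle and $\frac14-w$ in the other, $0<w<\frac14$. If currents $I_1,I_2,I_3$ of zero sum enter at the corners of a triangle, the static values $f$ at the corners satisfy
\begin{equation}\label{form}
\tilde I\cdot f=r\,\tilde I\cdot I+\theta\,(\tilde I_1I_2-\tilde I_2I_1)
\end{equation}
for every $\tilde I$ of zero sum, with $r>0$ and $\theta\ne0$. When three triangles are joined, triangle $i$ receives $I_i$ at its corner $i$ and $(I_j-I_i)/3$ at its corner $j$. No additional current circulates around the hole, since it would be a rotation-invariant linear function of $I$. Adding the three forms (\ref{form}) gives the exact recursions
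\begin{equation}
r'=\tfrac53\,r,\qquad\theta'=\theta .
\end{equation}
The second is the network version of the known insensitivity of a planar Hall voltage to holes \cite{JLS}. With a unit mass at the outer corner 3 of the $n$th generation, $G_{11}=1+2(5/3)^nr$, while $G_{12}-G_{21}=2\theta$ for every $n$. Inverting (\ref{form}) shows that the decimated couplings are of order $(3/5)^n$ and their asymmetry of order $(3/5)^{2n}$. Both bounds in (\ref{static}) are thus attained up to constants at every scale.

The second example shows that the factor $\sqrt\Lambda$ is needed. For large $K$ put $\omega=2^{-4K}$ and $\lambda=K^{-1/2}$, and take copies $k=K,\dots,2K$ of the elementary triangle above. Join corner 1 of triangle $k$ to corner 2 of triangle $k+1$ by a reciprocal bond $2^{-k}$, and give corner 2 of triangle $K$ the mass $2^{-K}$. To corner 3 of triangle $k$ attach $M_k=\lfloor\lambda2^{-k}/\omega\rfloor$ leaves by reciprocal bonds $1/(2M_k)$. Together these draw a current $i\omega M_k/(1+2i\omega M_k)$ times the value of $f$ at that corner. Place a unit source at corner 1 of triangle $2K$, which we call $x$.

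Let $I_k$ and $I_k'$ be the currents leaving triangle $k$ at corners 2 and 3, and write the value of $f$ at corner 2 as $2^kz_kI_k$. The values of $f$ within a triangle differ by $O(|I_k|+|I_k'|)$, and each corner draws a further current $i\omega f$. As long as $z_k$ is bounded, Eq.~(\ref{feq}) therefore gives
\begin{equation}
\frac{I_k'}{\lambda I_k}=iz_k,\qquad
\frac{I_{k+1}}{I_k}=1+i\lambda z_k,\qquad
z_{k+1}=\frac12+\frac{z_k}{2(1+i\lambda z_k)},\qquad z_K=1,
\end{equation}
each up to an additive error $O(2^{-K})$. By induction $|z_k-1|\le2\lambda$. Hence $|I_{k+1}/I_k|=1+O(1/K)$, and all $|I_k|\asymp1$. The signed area of the image of triangle $k$ under $f$ is a fixed nonzero multiple of $\im(\bar I_kI_k')=\lambda|I_k|^2[1+O(\lambda)]$. These areas all have the same sign, so (\ref{split}) gives $|\Delta_{xx}|\asymp TK\lambda\asymp T\sqrt\Lambda$.

The third example is the square lattice, where $d_s=2$. After rescaling time, let all couplings be $1$, except on the horizontal axis, where they are $1+w$ to the right and $1-w$ to the left, $0<w\le\frac12$. This is of the form (\ref{loops}), with the plaquettes of the upper half plane as loops. At fixed $\omega>0$ it is the limit of finite boxes with masses on their boundaries. On the axis $\chi$ has the Fourier transform $1/(\zeta-2iw\sin q)$, where $\zeta^2=(4-2\cos q-i\omega)^2-4$ and $\re\zeta>0$. Thus
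\begin{equation}
\Delta_{00}=-4wT\int_{-\pi}^{\pi}\frac{dq}{2\pi}\frac{\sin q}{|\zeta-2iw\sin q|^2},\qquad
\omega S_{00}=-2T\int_{-\pi}^{\pi}\frac{dq}{2\pi}\frac{\im\zeta}{|\zeta-2iw\sin q|^2}.
\end{equation}
For small $\omega$ one has $\re\zeta\asymp|\zeta|\asymp|q|+\sqrt\omega$ and $-\im\zeta\asymp\omega/(|q|+\sqrt\omega)$, so $\omega S_{00}\asymp T$. Combining $q$ with $-q$ in the first integral makes its integrand positive and gives
\begin{equation}
\Delta_{00}\asymp w^2T\int_0^\pi\frac{\omega\sin^2q}{(q+\sqrt\omega)^5}\,dq\asymp w^2T .
\end{equation}
Hence $1-T/T_{\rm eff}\asymp w^2$ as $\omega\to0$, and the FDT is not restored.

In summary, the agreement between decimation and the FDT does not depend on detailed balance or on translational invariance. Under assumptions (a) and (b), the violation is at most of order $\sqrt{\ln(1/\omega)}$ on every network, and it becomes negligible compared with the response when the spectral dimension is below two. The reason is that the nonreciprocal part of the violation is an area, which is controlled by the injected currents alone. We do not claim that the power $3/2$ in (\ref{time}) is optimal, and the extension to anharmonic forces is left open.

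\begin{thebibliography}{99}
\bibitem{GMTB1} A. Giacometti, A. Maritan, F. Toigo and J. R. Banavar, \emph{Real space renormalization group for Langevin dynamics in absence of translational invariance}, arXiv:cond-mat/9411114.
\bibitem{GMTB2} A. Giacometti, A. Maritan, F. Toigo and J. R. Banavar, \emph{Fluctuation dissipation theorem and the dynamical renormalization group}, arXiv:cond-mat/9508064.
\bibitem{LJ} S. A. M. Loos and R. L. Jack, arXiv:2609.08820.
\bibitem{HS} T. Harada and S.-i. Sasa, Phys. Rev. Lett. {\bf 95}, 130602 (2005).
\bibitem{Gu} J. Gu, arXiv:2604.20362.
\bibitem{YZT} Q. Yu, D. Zhang and Y. Tu, arXiv:2007.07419.
\bibitem{CSP} L. Cocconi, G. Salbreux and G. Pruessner, arXiv:2109.05288.
\bibitem{KM} C. Kern and G. W. Milton, arXiv:2509.01593.
\bibitem{Mathieu} P. Mathieu, Ann. Probab. {\bf 34}, 987 (2006), arXiv:math/0509257.
\bibitem{Kubo} R. Kubo, Rep. Prog. Phys. {\bf 29}, 255 (1966).
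\bibitem{GRS} A. Guerra, B. Rai\c t\u a and M. R. I. Schrecker, \emph{Compensation phenomena for concentration effects via nonlinear elliptic estimates}, Ars Inveniendi Analytica (2024).
\bibitem{DP} G. De Philippis and A. Pigati, Ars Inveniendi Analytica (2026), Paper No.~3, arXiv:2601.10647, Sec.~1.2.
\bibitem{Serre1} D. Serre, Ann. Inst. H. Poincar\'e C {\bf 35}, 1209 (2018).
\bibitem{Serre2} D. Serre, Arch. Ration. Mech. Anal. {\bf 240}, 243 (2021).
\bibitem{Kusuoka} S. Kusuoka, Publ. Res. Inst. Math. Sci. {\bf 25}, 659 (1989).
\bibitem{Hino} M. Hino, Probab. Theory Relat. Fields {\bf 156}, 739 (2013).
\bibitem{LP} V. A. Liskevich and M. A. Perelmuter, Proc. Amer. Math. Soc. {\bf 123}, 1097 (1995).
\bibitem{JLS} H. J. Juretschke, R. Landauer and J. A. Swanson, J. Appl. Phys. {\bf 27}, 838 (1956).
\end{thebibliography}
\end{document}
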